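\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cb}{\mathcal C^\bullet}
\newcommand{\Hb}{H^\bullet}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Nm}{\operatorname{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Corestriction and the failure of $A_3$-formality for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'al and Quick proved that the mod-$p$ Galois cochain algebra of a number field $K$
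is not $A_3$-formal when $p$ is odd and $\mu_p\not\subset K$.
We give a short proof which needs neither hypothesis and applies to every global field
of characteristic different from $p$.
The obstruction comes from three corestrictions of Kummer characters,
whose neighbouring cup-products vanish by the projection formula.
This replaces the use of governing fields, the Gras--Munnier criterion, and Poitou--Tate duality.
The only arithmetic inputs are Chebotarev's theorem and weak approximation.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $F$ with absolute Galois group $G_F$.
The continuous cochains $\Cb(G_F,\Fp)$ form a differential graded algebra,
which is called formal if it is quasi-isomorphic to its cohomology.
The question of its formality goes back to the work of Hopkins--Wickelgren \cite{HW}
on triple Massey products.
For classes of degree one, these products give no obstruction:
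by Efrat--Matzri \cite{EM} and Min\'a\v c--T\^an \cite{MT},
they contain zero as soon as they are defined.
Over number fields, Harpaz--Wittenberg \cite{HaW} proved the same for products of any length.
Nevertheless, formality can fail, as shown by examples of Positselski \cite{Po},
Harpaz--Wittenberg \cite[Example A.15]{GMT}, and Merkurjev--Scavia \cite{MS1,MS2}.

A necessary condition for formality is \emph{$A_3$-formality},
the existence of a minimal $A_\infty$-model whose ternary operation $m_3$ is zero.
The main result of P\'al--Quick \cite[Theorem 1.4]{PQ} says that $\Cb(G_K,\Fp)$
violates this condition if $K$ is a number field, $p$ is odd,
and $K$ does not contain the group $\mu_p$ of $p$-th roots of unity.
For $p\ge5$, the failure cannot be seen on any fixed finite-dimensional subspace of $H^1(G_K,\Fp)$,
see \cite[Theorem 1.3]{PQ} and its refinement \cite[Theorem 1.5]{PQ2}.
The aim of this note is to give a direct proof of their non-formality theorem.

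\subsection{Main result}

The argument makes no use of the parity of $p$ or of the roots of unity in $K$.
It therefore yields the following more general statement,
which we prove as Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
For every prime $p$ and every global field $K$ of characteristic different from $p$,
the algebra $\Cb(G_K,\Fp)$ is not $A_3$-formal.
\end{theorem}

At $p=2$, this was known for number fields of odd degree and for $\mathbb F_\ell(t)$ with
$\ell\equiv3\pmod 8$, see \cite[Proposition 4.1]{PQ}, which builds on \cite{GMT,MS1}.
We are not aware of an earlier proof covering all number fields and all primes.

\subsection{Outline of the proof of Theorem \ref{thm:intro}}

Take linearly independent classes $a,b\in H^1(G_K,\Fp)$ with trivial cup-product,
and a finite abelian extension $E/K$ which contains $\mu_p$ and over which both vanish.
From $A_3$-formality we obtain one nonzero character $u$ of $G_E$ which is orthogonal,
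under the cup-product, to the restriction of \emph{every} class $c$ orthogonal to $b$.
By the projection formula, any class corestricted from $E$ is orthogonal to $b$.
We choose a prime $w$ of $E$ which is completely split over $K$
and inert in the extension $L/E$ defined by $u$.
We then let $c$ be the corestriction of the Kummer character of an element
which is a uniformiser at $w$ and a unit at the other conjugates of $w$.
Over $E$, the class $c$ becomes the Kummer character of an element of valuation one at $w$.
Such an element is not a norm from $L$, so $c$ is not orthogonal to $u$.
The same construction also supplies $a$ and $b$.

\begin{remark}
The overall strategy is due to P\'al--Quick \cite[Section 7]{PQ}.
They start from an orthogonal pair $a,b$, use a commutator to find a nonzero character,
detect it at a Chebotarev prime, and pair it with a third class ramified at that prime.
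Restricting a triple Massey product to a subgroup on which it becomes a cup-product
is a step in the work of Efrat--Matzri \cite[Sections 2--4]{EM},
where the commutator computation and the link between corestriction and vanishing cup-products also appear.
Prescribing a class at a split prime by corestriction is likewise a standard device.

Our contribution is to use this device to construct the three classes.
In \cite{PQ}, following Maire--Min\'a\v c--Ramakrishna--T\^an \cite{MMRT},
each class is made to ramify at exactly one prime and to vanish at a given finite set of primes,
so that its cup-products can be checked place by place.
This calls for the Gras--Munnier criterion, for Poitou--Tate duality,
and for a disjointness property of governing fields which depends on $\mu_p\not\subset K$.
For a corestriction the required cup-products vanish automatically,
so its ramification elsewhere does not matter.
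We also work directly with the definition of $A_3$-formality,
and do not need its translation into systems of embedding problems.
\end{remark}

\subsection{Content}
Section \ref{sec:criterion} derives a necessary condition for $A_3$-formality,
valid for any profinite group.
Section \ref{sec:failure} constructs the classes which violate it and proves Theorem \ref{thm:intro}.

\section{A necessary condition for \texorpdfstring{$A_3$}{A3}-formality}\label{sec:criterion}

\begin{notn}
For a profinite group $G$, we write $H^i(G)$ for the cohomology of the algebra
$\Cb(G,\Fp)$ of continuous inhomogeneous cochains.
The symbol $\cup$ denotes the product of cochains, and square brackets denote cohomology classes.
On $1$-cochains, we have
\[
(\delta\varphi)(g,h)=\varphi(g)+\varphi(h)-\varphi(gh),
\qquad
(\varphi\cup\psi)(g,h)=\varphi(g)\psi(h).
\]
There are no nonzero $1$-coboundaries, so $H^1(G)$ is the space of continuous homomorphisms $G\to\Fp$.
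\end{notn}

A \emph{minimal model} of $\Cb(G,\Fp)$ consists of an $A_\infty$-structure $(m_n)_{n\ge1}$ on $\Hb(G)$,
with $m_1=0$ and $m_2$ the cup-product, and an $A_\infty$-morphism
$(f_n)_{n\ge1}\colon\Hb(G)\to\Cb(G,\Fp)$ such that $f_1$ sends each class to a cocycle representing it.
Here $f_n\colon \Hb(G)^{\otimes n}\to\Cb(G,\Fp)$ is linear of degree $1-n$.
Minimal models exist by Kadeishvili's theorem, see \cite[Section 3.3]{Keller}.
The following is the case $n=3$ of \cite[Definition 2.1]{PQ}.

\begin{definition}
The algebra $\Cb(G,\Fp)$ is \emph{$A_3$-formal} if it has a minimal model with $m_3=0$.
\end{definition}

The map $f_1$ is necessarily the identity on $H^1(G)$.
Hence, for $a,b,c\in H^1(G)$, the identities defining an $A_\infty$-morphism
\cite[Section 3.4]{Keller} read, in arities two and three,
\begin{align}
\delta f_2(a,b)&=f_1([a\cup b])-a\cup b, \label{eq:two}\\
\delta f_3(a,b,c)&=f_1(m_3(a,b,c))+f_2([a\cup b],c)-f_2(a,[b\cup c]) \label{eq:three}\\
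&\qquad+a\cup f_2(b,c)+f_2(a,b)\cup c. \notag
\end{align}
We need nothing else about $A_\infty$-algebras.

\begin{lemma}\label{lem:criterion}
Suppose that $\Cb(G,\Fp)$ is $A_3$-formal.
Let $a,b\in H^1(G)$ be linearly independent with $[a\cup b]=0$,
and let $N\subseteq\ker a$ be an open subgroup containing all commutators of $G$.
Then there is a nonzero $u\in H^1(N)$ such that, for every $c\in H^1(G)$,
\[
[b\cup c]=0 \text{ in } H^2(G)
\quad\Longrightarrow\quad
[u\cup c|_N]=0 \text{ in } H^2(N).
\]
\end{lemma}

\begin{proof}
Fix a minimal model with $m_3=0$, and put $\varphi\coloneqq f_2(a,b)$.
By \eqref{eq:two},
\begin{equation}\label{eq:phi}
\varphi(gh)=\varphi(g)+\varphi(h)+a(g)b(h)\qquad\text{for all } g,h\in G.
\end{equation}
As $a$ vanishes on $N$, the restriction $u\coloneqq\varphi|_N$ is a homomorphism.
By linear independence, there are $g,h\in G$ with $a(g)=b(h)=1$ and $a(h)=0$.
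The commutator $z=ghg^{-1}h^{-1}$ lies in $N$ and satisfies $gh=z\cdot hg$.
Therefore \eqref{eq:phi} gives
\[
u(z)=\varphi(gh)-\varphi(hg)=a(g)b(h)-a(h)b(g)=1,
\]
so $u\ne0$.
If $[b\cup c]=0$, then the first three terms on the right of \eqref{eq:three} vanish,
and $a\cup f_2(b,c)+\varphi\cup c$ is a coboundary.
Its restriction to $N$ is $u\cup c|_N$.
\end{proof}

\section{Failure of \texorpdfstring{$A_3$}{A3}-formality for global fields}\label{sec:failure}

\begin{notn}
Let $K$ be a global field of characteristic different from $p$.
All extensions of $K$ are taken in a fixed separable closure.
For a finite extension $E/K$, we abbreviate $H^i(G_E)$ to $H^i(E)$,
and we write $c|_E$ for the restriction of $c\in H^1(K)$ to $G_E$.
If $\mu_p\subset E$, we fix a generator $\zeta$ of $\mu_p$ and define
the \emph{Kummer character} $\chi_x\in H^1(E)$ of $x\in E^\times$ by
$\tau(\xi)=\zeta^{\chi_x(\tau)}\xi$, where $\xi^p=x$ and $\tau\in G_E$.
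\end{notn}

Besides weak approximation for finitely many valuations, we use three textbook facts.

\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item\label{fact:cor}
\emph{Corestriction} \cite[Proposition 1.5.3 and Corollary 1.5.7]{NSW}.
Let $E/K$ be finite Galois.
For $b\in H^1(K)$ and $\chi\in H^1(E)$, the maps $\cores\colon H^i(E)\to H^i(K)$ satisfy
\[
[b\cup\cores\chi]=\cores\,[b|_E\cup\chi]
\qquad\text{and}\qquad
(\cores\chi)|_E=\sum_{g\in\Gal(E/K)}g\chi,
\]
where $(g\chi)(\tau)=\chi(\tilde g^{-1}\tau\tilde g)$ for any lift $\tilde g\in G_K$ of $g$.
The first identity is the projection formula.

\item\label{fact:kummer}
\emph{Kummer theory} \cite[Chapter X, \S3, and Chapter XIV, \S2]{Serre}.
If $\mu_p\subset E$, then $x\mapsto\chi_x$ induces an isomorphism $E^\times/E^{\times p}\cong H^1(E)$.
If $u\in H^1(E)$ is nonzero and $L$ is the fixed field of $\ker u$,
then $[u\cup\chi_x]=0$ if and only if $x\in\Nm_{L/E}(L^\times)$.

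\item\label{fact:cheb}
\emph{Chebotarev's theorem} \cite[Theorem 9.1.3]{NSW}.
If $M/K$ is finite Galois and $\sigma\in\Gal(M/K)$,
then some finite prime of $M$, unramified over $K$, has decomposition group $\langle\sigma\rangle$.
\end{enumerate}

The next proposition contains all the arithmetic of the proof.

\begin{proposition}\label{prop:class}
Let $E/K$ be a finite Galois extension with $\mu_p\subset E$, and let $u\in H^1(E)$ be nonzero.
Then there is a class $c\in H^1(K)$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $[b\cup c]=0$ for every $b\in H^1(K)$ with $b|_E=0$,
\item $[u\cup c|_E]\ne0$, and in particular $c|_E\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $c\coloneqq\cores\chi_x$ for a suitable $x\in E^\times$.
By the projection formula, (i) holds for every choice of $x$.
It remains to arrange (ii).

Put $\Gamma\coloneqq\Gal(E/K)$.
Let $L$ be the fixed field of $\ker u$, a cyclic extension of $E$ of degree $p$,
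and let $M/K$ be a finite Galois extension containing $L$.
Apply \ref{fact:cheb} to an element $\sigma\in\Gal(M/E)$ which is nontrivial on $L$,
and let $w\colon E^\times\twoheadrightarrow\Z$ be the valuation of $E$ below the resulting prime.
Since $\sigma|_L$ generates $\Gal(L/E)$, the valuation $w$ is inert in $L$, and hence
\begin{equation}\label{eq:norms}
w\bigl(\Nm_{L/E}(L^\times)\bigr)\subseteq p\Z.
\end{equation}
Since $\sigma|_E=1$, the decomposition group of $w$ in $\Gamma$ is trivial,
so the valuations $w\circ g$ for $g\in\Gamma$ are distinct.
By weak approximation, we can choose $x\in E^\times$ with
\[
w(x)=1\qquad\text{and}\qquad w(gx)=0\quad\text{for } 1\ne g\in\Gamma.
\]

We now compute $c|_E$.
For $g\in\Gamma$, define $n_g\in\{1,\dots,p-1\}$ by $(g\zeta)^{n_g}=\zeta$; thus $n_1=1$.
If $\xi^p=x$, $\tau\in G_E$, and $\tilde g\in G_K$ lifts $g$, then
\[
\tau(\tilde g\xi)=\tilde g\bigl((\tilde g^{-1}\tau\tilde g)(\xi)\bigr)
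=(g\zeta)^{(g\chi_x)(\tau)}\,\tilde g\xi.
\]
Raising this to the power $n_g$ shows that $g\chi_x$ is the Kummer character of $(gx)^{n_g}$.
By \ref{fact:cor}, we obtain
\[
c|_E=\chi_y\qquad\text{with}\qquad y\coloneqq\prod_{g\in\Gamma}(gx)^{n_g}.
\]
Our choice of $x$ gives $w(y)=1$.
By \eqref{eq:norms}, $y$ is not a norm from $L$, and (ii) follows from \ref{fact:kummer}.
\end{proof}

Three applications of the proposition now give the theorem.

\begin{theorem}\label{thm:main}
For every prime $p$ and every global field $K$ of characteristic different from $p$,
the algebra $\Cb(G_K,\Fp)$ is not $A_3$-formal.
\end{theorem}

\begin{proof}
Every finite extension $E/K$ containing $\mu_p$ has $H^1(E)\ne0$ by \ref{fact:kummer},
since a uniformiser at a finite prime is not a $p$-th power.

Let $E_0\coloneqq K(\mu_p)$.
Proposition \ref{prop:class}, applied to any nonzero element of $H^1(E_0)$,
gives a nonzero class $a\in H^1(K)$.
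Let $E_1$ be the compositum of $E_0$ and the fixed field of $\ker a$.
Applied to any nonzero element of $H^1(E_1)$, the proposition gives a class $b\in H^1(K)$
with $[a\cup b]=0$ and $b|_{E_1}\ne0$.
As $a\neq 0$ and $a|_{E_1}=0$, the classes $a$ and $b$ are linearly independent.
Let $E_2$ be the compositum of $E_1$ and the fixed field of $\ker b$.
Then $E_2/K$ is abelian, so the open subgroup $N\coloneqq G_{E_2}\subseteq\ker a$
contains all commutators of $G_K$.

Assume that $\Cb(G_K,\Fp)$ is $A_3$-formal,
and let $u\in H^1(E_2)$ be the nonzero class provided by Lemma \ref{lem:criterion}.
Since $b|_{E_2}=0$, Proposition \ref{prop:class} applied to $u$ gives a class $c\in H^1(K)$ with
\[
[b\cup c]=0\qquad\text{and}\qquad[u\cup c|_{E_2}]\ne0.
\]
This contradicts the defining property of $u$.
\end{proof}

\begin{remark}
The class $c$ is chosen after the cochain $f_2(a,b)$, and so it depends on the minimal model.
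For this reason the theorem is consistent with the vanishing of each individual triple Massey product,
and with the weak $A_3$-formality established in \cite[Theorem 1.3]{PQ}.
\end{remark}

\end{document}
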